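\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\tp}{top}
\newcommand{\rev}{\mathit{rev}}

\title{Optimal Metric Distortion in Proportional Multiwinner Voting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A committee elected from ranked ballots is commonly judged by two standards. Proportionality for solid coalitions (PSC) requires that cohesive groups of voters receive their share of the seats. Metric distortion compares the total distance between the voters and the committee members with the smallest possible total distance. For a single seat, Plurality Veto meets the first standard and has the optimal distortion of $3$. We show that the two guarantees can be combined for every number of seats: there is a deterministic polynomial-time rule that satisfies PSC for the Droop quota and has distortion $3$. No proportional rule does better for any committee size, even if it may randomize and knows all distances. Our rule first lets solid coalitions pay for seats without naming the winners, and then fills the seats one by one through weighted vetoes. The analysis rests on a certificate that remains meaningful when all preferences are reversed. Using the duality between inclusion and exclusion of Aziz, Guo, and Lederer, we therefore also determine the optimal distortion under the veto counterpart of PSC: for $m$ candidates and $k$ seats, it is exactly $1+2(m-k)/k$. Finally, we construct nested proportional committees for all sizes $k\leq K$ whose distortion is $3$ for $k=K$ and $O(1+\log(K/k))$ in general.
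\end{abstract}

\section{Introduction}

Councils, boards, and expert panels are often elected from ranked ballots. The best-known requirement for such elections is proportionality for solid coalitions (PSC), which is due to \citet{Dumm84}. If $k$ seats are to be filled and more than an $\frac{\ell}{k+1}$ fraction of the voters rank a set of at least $\ell$ candidates above all others, then PSC grants $\ell$ seats to this set. The Single Transferable Vote (STV) owes its reputation as a proportional method to this property \citep{Wood94}.

However, PSC does not say which members of such a set should be elected, and this choice affects the whole electorate. For instance, a wing of a party may be entitled to a seat on the executive board, while everybody else has a stake in whether the seat goes to a moderate or to a radical member of that wing. Metric distortion \citep{ABEPS18} measures how well a rule serves this common interest. Voters and candidates are points in an unknown metric space, and voters rank the candidates by distance. The cost of a committee is the total distance between the voters and its members. The distortion of a rule is the worst-case ratio between the cost of its committee and the cost of a cheapest committee of the same size.

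For one seat, the two standards are compatible. No deterministic rule has distortion below $3$, and Plurality Veto \citep{KiKe22} attains this value while satisfying PSC. For more seats, they appear to pull in opposite directions.
\begin{itemize}
\item Applying a singlewinner rule $k$ times preserves its distortion \citep{GHK18}, so distortion $3$ remains attainable. But repeated Plurality Veto gives every seat to a bare majority with a common ranking.
\item STV is proportional, but its distortion is unbounded even for one seat \citep{SkEl17}.
\item A cheapest committee consists of the $k$ most central candidates. Proportionality may force a rule to elect peripheral candidates, and the rule must also cope with not knowing the distances. Each of these two handicaps can cost a factor of $3$ on its own.
\end{itemize}
This raises the question of the best distortion that a proportional rule can have. To the best of our knowledge, the question was open for every $k\geq 2$. We show that the answer is $3$, so the two handicaps do not compound.

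Our results on exclusion and on nested committees build on recent work of \citet{AGL26}, who do not study distortion. They show that the inclusion guarantees of proportional representation and the exclusion guarantees of Moulin's proportional veto core are mirror images of each other. They also show that proportional committees can be built by applying a singlewinner veto rule sequentially. Since vetoes are the mechanism behind distortion $3$ as well, a single veto process might deliver both guarantees. In our rule it does: for each seat, the vetoes of the voters who paid for it keep the winner inside their preferred set, and the vetoes of the entire electorate certify that this winner is not too expensive.

\subsection{Our Contributions}

We determine the optimal distortion under inclusion-based and under exclusion-based proportionality. Our results are as follows (see also Table~\ref{tab:results}).

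\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item We introduce veto certificates, which extend the matching condition of singlewinner distortion to sets of candidates. A certificate in the given profile shows that a set is cheap, and a certificate in the reversed profile shows that a set is expensive (Lemma~\ref{lem:cost}). Thus, certificates pass through the duality of \citet{AGL26}, although the reversed profile is not consistent with the underlying metric.

\item As our main result, we give a polynomial-time rule, Coalition Veto, that satisfies PSC and has distortion at most $3$ for every committee size (Theorem~\ref{thm:main}). A key step is that every profile admits $k$ sets of candidates all of whose transversals satisfy PSC (Proposition~\ref{prop:transversal}).

\item The dual of Coalition Veto lets groups exclude a proportional number of their least preferred candidates and has distortion at most $1+2(m-k)/k$ (Theorem~\ref{thm:dual}). Both this bound and the bound of $3$ are optimal for all $1\leq k<m$, even among randomized rules that know the metric (Theorem~\ref{thm:lower}).

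\item By deleting candidates with the reversed veto process, we obtain nested PSC committees $W_1\subseteq\dots\subseteq W_K$ such that $W_k$ has distortion $O(1+\log(K/k))$ (Theorem~\ref{thm:nested}). We do not claim that this last bound is optimal for $k<K$.
\end{enumerate}

\begin{table}[t]
\centering
\begin{tabular}{lcc}
\toprule
Requirement & Lower bound & Upper bound\\
\midrule
PSC & $3$ & $3$\\[2pt]
Dual PSC & $1+\frac{2(m-k)}{k}$ & $1+\frac{2(m-k)}{k}$\\[4pt]
PSC, nested for all sizes up to $K$ & $3$ & $1+\min\bigl\{\frac{2K}{k},\,4\lceil\log_2\frac{K+1}{k}\rceil\bigr\}$\\
\bottomrule
\end{tabular}
\caption{Distortion of the size-$k$ committee in elections with $m$ candidates. All upper bounds are attained by deterministic polynomial-time rules that only see the rankings.}
\label{tab:results}
\end{table}

\subsection{Related Work}

We draw on two lines of research, which we discuss in turn.

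\paragraph{Proportionality and Veto Power.}
Besides STV, the Quota Borda System \citep{Dumm84} and the Expanding Approvals Rule \citep{AzLe20} satisfy PSC. \citet{AzLe22} characterize the PSC committees as the outcomes of minimal demand rules, which serve solid coalitions in order of the sizes of their candidate sets. The first phase of our rule follows this order, too, but postpones the choice of the winners. The proportional veto core is due to \citet{Mou81}, and \citet{Pete23} related it to PSC for $k=m-1$. \citet{AGL26} develop this relation into a general duality. They define the proportional multiwinner veto core (PMVC) and its dual, Strong-PSC, and they reason with budget instances, whose normalization we adopt. A related robust version of PSC is studied by \citet{MiKi26}. \citet{ALP25} obtain nested PSC committees by repeatedly deleting one candidate, and \citet{KPS26} extend proportionality for ranked ballots to feasibility constraints.

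\paragraph{Metric Distortion.}
\citet{ABEPS18} proved the lower bound of $3$ for deterministic singlewinner rules, and \citet{GHS20} matched it, building on a sufficient condition in terms of matchings \citep{MuWa19,Kemp20}. \citet{KiKe22,KiKe23} showed that such matchings arise from sequential vetoes with arbitrary weights; this is the veto process that we use. Randomized singlewinner rules can have distortion below $3$ \citep{CRWW24}. For singlewinner STV, the distortion is $O(\log m)$ and $\Omega(\sqrt{\log m})$ \citep{SkEl17}. We use the additive cost of a committee, as do \citet{GHK18}; other costs are studied by \citet{CSV22}. A different way to combine metrics with proportionality is to bound how much a large group could gain by deviating to other candidates \citep{CFLM19,KKK24,KePe24}. In contrast to these approximate guarantees for groups, we require exact PSC and ask for the optimal guarantee on the cost of the whole committee.

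\section{The Model}

We first define elections and the two proportionality axioms, and then turn to distortion.

\subsection{Proportionality and Its Dual}

There are a set $N$ of $n$ voters and a set $C$ of $m$ candidates. A \emph{profile} $R=(\succ_i)_{i\in N}$ assigns a strict ranking of $C$ to each voter. We write $x\succeq_i y$ if $x\succ_i y$ or $x=y$. The profile $\rev(R)$ is obtained by reversing every ranking. A \emph{rule} maps a profile and a size $k$ to a \emph{committee} $W\subseteq C$ with $|W|=k$. We assume that $1\leq k<m$. For $X\subseteq C$, let $N_X$ be the set of voters who prefer every candidate in $X$ to every candidate in $C\setminus X$.

\begin{definition}[PSC]
A size-$k$ committee $W$ satisfies \emph{proportionality for solid coalitions} if $|W\cap X|\geq\min(\ell,|X|)$ for all $X\subseteq C$ and $\ell\in\mathbb N$ with $|N_X|>\ell\frac{n}{k+1}$.
\end{definition}

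Equivalently, $W$ satisfies PSC if and only if
\begin{equation}\label{eq:psc}
|N_X|\cdot\frac{k+1}{n}\leq 1+|W\cap X|\qquad\text{for all }X\subseteq C\text{ with }X\not\subseteq W.
\end{equation}

Following \citet{AGL26}, we obtain an exclusion axiom by reversing the profile and passing to the complement of the committee.

\begin{definition}[Dual PSC]
A size-$k$ committee $W$ satisfies \emph{dual PSC} for $R$ if the size-$(m-k)$ committee $C\setminus W$ satisfies PSC for $\rev(R)$.
\end{definition}

In other words, if more than $\ell\frac{n}{m-k+1}$ voters rank a set $X$ at the bottom, then at least $\min(\ell,|X|)$ members of $X$ must lose. The \emph{dual} of a rule $f$ returns $C\setminus f(\rev(R),m-k)$. By definition, the dual of a rule satisfying PSC satisfies dual PSC.

\subsection{Metric Distortion}

A pseudometric $d$ on $N\cup C$ is \emph{consistent} with $R$ if $x\succ_i y$ implies $d(i,x)\leq d(i,y)$. For a candidate $x$ and a set of candidates $X$, let
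\[
\cost(x)=\frac1n\sum_{i\in N}d(i,x),\qquad \cost(X)=\sum_{x\in X}\cost(x),\qquad c^*=\min_{x\in C}\cost(x).
\]

\begin{definition}[Distortion]
A size-$k$ committee $W$ has \emph{distortion at most $\gamma$} for $R$ if $\cost(W)\leq\gamma\cdot\cost(O)$ for every pseudometric consistent with $R$ and every size-$k$ committee $O$. A rule has distortion at most $\gamma$ if this holds for the committee it returns for every profile.
\end{definition}

The benchmark $O$ need not be proportional. We will repeatedly use that $k\,c^*\leq\cost(O)$.

\section{From Vetoes to Cost Guarantees}

This section provides our two tools: a weighted veto process, and certificates that turn its outcome into bounds on costs.

\subsection{The Veto Process}

The \emph{veto process} \citep{KiKe22,KiKe23} takes a nonnegative score for each candidate and a \emph{schedule}, which is a finite sequence of pairs consisting of a voter and a nonnegative amount. The scores and the amounts must have the same positive sum. The pairs are processed in order. When a voter's turn comes, she decreases the score of her least preferred candidate among those with positive score. Whenever this score reaches zero, she continues with the next such candidate, until her amount is used up. The \emph{winner} is the last candidate whose score drops to zero. We denote by $f(i,c)$ the total amount by which voter $i$ decreases the score of $c$.

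The winner $w$ has positive score until the very end, so no voter ever decreases the score of a candidate she prefers to $w$. That is,
\begin{equation}\label{eq:veto}
f(i,c)>0\quad\text{implies}\quad w\succeq_i c .
\end{equation}
Each step of the process exhausts a score or an amount, so it runs in polynomial time.

\subsection{Veto Certificates}

For voters $i,j$ and candidates $x,y$, we write $x\leadsto_{ij}y$ if there is a candidate $c$ with $x\succeq_i c$ and $c\succeq_j y$. In this case, every consistent pseudometric satisfies
\begin{equation}\label{eq:chain}
d(i,x)\leq d(i,c)\leq d(i,j)+d(j,c)\leq d(i,j)+d(j,y).
\end{equation}
Moreover, $x\leadsto_{ij}y$ holds in $\rev(R)$ if and only if $y\leadsto_{ji}x$ holds in $R$.

\begin{definition}[Veto Certificate]
Let $J\subseteq C$ and $y\in C\setminus J$. A \emph{certificate of load $h$} for $J$ against $y$ is a family $(g_x)_{x\in J}$ of probability distributions on $N\times N$ such that
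\begin{enumerate}[label=(C\arabic*),leftmargin=*]
\item $\sum_{j\in N}g_x(i,j)=\frac1n$ for all $x\in J$ and $i\in N$,
\item $\sum_{x\in J}\sum_{i\in N}g_x(i,j)\leq\frac hn$ for all $j\in N$, and
\item $g_x(i,j)>0$ implies $x\leadsto_{ij}y$.
\end{enumerate}
\end{definition}

A certificate for $J$ restricts to a certificate of the same load for every subset of $J$. For $|J|=h=1$, a certificate is a fractional perfect matching as used in the singlewinner literature. For larger sets, the second marginal of an individual distribution $g_x$ may be concentrated on a small group of voters, since only the sum of these marginals is constrained. This freedom leaves room for proportionality.

\begin{lemma}\label{lem:cost}
Let $d$ be consistent with $R$, let $J\subseteq C$, and let $y\in C\setminus J$. The following claims hold.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item If $J$ has a certificate of load $h$ against $y$ in $R$, then $\cost(J)\leq|J|\cost(y)+2h\,c^*$.
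\item If $J$ has a certificate of load $h$ against $y$ in $\rev(R)$, then $\cost(J)\geq|J|\cost(y)-2h\,c^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s=|J|$, let $g=\sum_{x\in J}g_x$, and let $\mu_j=\sum_i g(i,j)$. By (C1), we have $\sum_j g(i,j)=\frac sn$ for every $i$, and thus $\sum_j\mu_j=s$. By (C2), we have $\mu_j\leq\frac hn$ for every $j$, which also implies $s\leq h$. We define
\[
D=\sum_{i,j}g(i,j)\,d(i,j)\qquad\text{and}\qquad E=\sum_j\mu_j\,d(j,y)-s\cost(y).
\]
Let $z$ be a candidate with $\cost(z)=c^*$. Since $d(i,j)\leq d(i,z)+d(j,z)$, we have $D\leq\sum_j(\frac sn+\mu_j)\,d(j,z)$. Further, the numbers $\mu_j-\frac sn$ sum to zero, so
\[
|E|=\Bigl|\sum_j\bigl(\mu_j-\tfrac sn\bigr)\bigl(d(j,y)-d(z,y)\bigr)\Bigr|\leq\sum_j\bigl|\mu_j-\tfrac sn\bigr|\,d(j,z).
\]
Adding these two bounds gives
\begin{equation}\label{eq:DE}
D+|E|\leq\sum_j 2\max\bigl(\mu_j,\tfrac sn\bigr)\,d(j,z)\leq 2h\,c^*.
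\end{equation}

By (C1), $\cost(J)=\sum_{x\in J}\sum_{i,j}g_x(i,j)\,d(i,x)$. For Claim (1), condition (C3) and \eqref{eq:chain} show that $d(i,x)\leq d(j,y)+d(i,j)$ whenever $g_x(i,j)>0$. Hence, $\cost(J)\leq s\cost(y)+E+D$, and the claim follows from \eqref{eq:DE}.

For Claim (2), $g_x(i,j)>0$ implies that $y\leadsto_{ji}x$ holds in $R$. By \eqref{eq:chain}, this means that $d(i,x)\geq d(j,y)-d(i,j)$. Hence, $\cost(J)\geq s\cost(y)+E-D$, and the claim again follows from \eqref{eq:DE}.
\end{proof}

\section{Proportional Committees with Optimal Distortion}

We now construct a PSC committee that has a certificate of load $k$ against every losing candidate. Each voter starts with a budget of $\frac{k+1}{n}$ and each seat costs $1$, so one unit of budget is never spent. To reach load $k$, we will need to know who holds this last unit before we fill the first seat. Our rule, which we call \emph{Coalition Veto}, therefore has two phases. The first phase fixes all payments (Section~\ref{sec:phase1}), and the second phase picks the winners (Section~\ref{sec:phase2}). We treat the dual rule in Section~\ref{sec:dual} and the lower bounds in Section~\ref{sec:lower}.

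\subsection{Paying for Seats}\label{sec:phase1}

A \emph{transversal} of a list $L=(X_1,\dots,X_t)$ of candidate sets is a set of $t$ distinct candidates $x_1,\dots,x_t$ with $x_s\in X_s$ for all $s$. If $L$ has a transversal, we let $F(L)$ be the set of candidates that belong to every transversal of $L$. For the empty list, this set is empty. Whether some transversal avoids a given candidate is a bipartite matching problem, so $F(L)$ can be computed in polynomial time.

\paragraph{Phase 1.} For $t=1,\dots,k$, let $C_t=C\setminus F(X_1,\dots,X_{t-1})$. In round $t$, a voter \emph{supports} a non-empty set $X\subseteq C_t$ if $X$ is an initial segment of her ranking of $C_t$. The set $X$ is \emph{eligible} if the remaining budgets of its supporters sum to more than $1$. Let $X_t$ be an eligible set of minimum size. Its supporters pay a total of $1$ out of their remaining budgets, and we denote the payment of voter $i$ by $\pi_t(i)$. We write $\lambda(i)$ for the budget of voter $i$ after round $k$.
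\medskip

This phase is well-defined. Suppose that $(X_1,\dots,X_{t-1})$ has a transversal. Then $|C_t|\geq m-t+1>0$, and $C_t$ itself is eligible because the total remaining budget is $k+2-t\geq2$. Moreover, each $x\in X_t\subseteq C_t$ is avoided by some transversal of $(X_1,\dots,X_{t-1})$, so $(X_1,\dots,X_t)$ has a transversal as well. By construction,
\begin{equation}\label{eq:budget}
\sum_{i\in N}\lambda(i)=1\qquad\text{and}\qquad\lambda(i)+\sum_{t=1}^k\pi_t(i)=\frac{k+1}{n}\quad\text{for all }i\in N.
\end{equation}
In each round, at most $nm$ sets have a supporter. We choose all payments to be multiples of $\frac1n$, so Phase~1 runs in polynomial time. Our results do not depend on the remaining choices.

\begin{proposition}\label{prop:transversal}
Every transversal of $(X_1,\dots,X_k)$ satisfies PSC.
\end{proposition}

\begin{proof}
Let $W=\{w_1,\dots,w_k\}$ be a transversal with $w_t\in X_t$ for all $t$. Since $\{w_1,\dots,w_{t-1}\}$ is a transversal of $(X_1,\dots,X_{t-1})$, we have $C\setminus W\subseteq C_t$ for all $t$. Suppose that \eqref{eq:psc} fails for some $X\not\subseteq W$. This means that the initial budgets of the voters in $N_X$ sum to more than $1+|W\cap X|$.

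We show by induction on $t$ that, if a voter in $N_X$ makes a positive payment in round $t$, then $w_t\in X$. By the induction hypothesis, voters in $N_X$ have paid in at most $|W\cap X|$ of the earlier rounds, so their remaining budgets sum to more than $1$. The set $X\cap C_t$ is non-empty because it contains $X\setminus W$, and all voters in $N_X$ support it. Thus, it is eligible, and $|X_t|\leq|X\cap C_t|$. If a voter in $N_X$ pays in round $t$, then both $X_t$ and $X\cap C_t$ are initial segments of her ranking of $C_t$. Hence, $w_t\in X_t\subseteq X$.

It follows that the voters in $N_X$ pay at most $|W\cap X|$ in total. They are left with more than $1$, which contradicts \eqref{eq:budget}.
\end{proof}

\subsection{Filling the Seats}\label{sec:phase2}

The second phase selects a transversal by running one veto process for each seat. All voters take part in every process, but most of the score comes from the voters who paid for the seat.

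\paragraph{Phase 2.} For $t=1,\dots,k$, we choose $w_t$ as follows. Let
\[
L_t=(\{w_1\},\dots,\{w_{t-1}\},X_{t+1},\dots,X_k)\qquad\text{and}\qquad A_t=C\setminus F(L_t),
\]
and let $\tp_t(j)$ be the favorite candidate of voter $j$ in $A_t$. Each voter $j$ contributes
\[
p_t(j)=k\,\pi_t(j)+\lambda(j)
\]
to the score of $\tp_t(j)$. The schedule first lists every voter $i$ with the amount $\pi_t(i)$ and then lists every voter $i$ with the amount $\frac{k+1}{n}-\pi_t(i)$. Both the scores and the amounts sum to $k+1$. We let $w_t$ be the winner of this veto process. The rule returns $W=\{w_1,\dots,w_k\}$.

\begin{example}
Let $k=2$ and consider the following profile with six voters.
\begin{center}
\begin{tabular}{rl@{\qquad}rl}
voters 1, 2: & $a,b,c,d$ & voters 4, 5: & $c,d,b,a$\\
voter 3: & $b,a,c,d$ & voter 6: & $d,c,b,a$
\end{tabular}
\end{center}
We count in units of $\frac16$, so each voter has $3$ units and a seat costs $6$ units. Phase~1 may choose $X_1=\{a,b\}$ and $X_2=\{c,d\}$ and charge each supporter $2$ units. For the first seat, the scores of $a,b,c,d$ are $10,5,2,1$. Voters $1,2,3$ veto $2$ units each, which eliminates $c$ and $d$ and leaves scores of $8$ for $a$ and $4$ for $b$. The remaining vetoes are then cast in the order $1,\dots,6$, and $b$ wins. Thus, the seat stays with the coalition that paid for it, but goes to the member that the other voters prefer. For the second seat, the scores of $a,c,d$ are $3,10,5$, and $c$ wins.
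\end{example}

\begin{proposition}\label{prop:phase2}
Phase 2 is well-defined, and its output $W$ has the following properties.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item $W$ is a transversal of $(X_1,\dots,X_k)$.
\item $W$ has a certificate of load $k$ that is valid against all $y\in C\setminus W$.
\end{enumerate}
\end{proposition}

\begin{proof}
\textbf{Claim (1).} We maintain the invariant that, at the start of round $t$, we have $w_s\in X_s$ for all $s<t$ and the list $(\{w_1\},\dots,\{w_{t-1}\},X_t,\dots,X_k)$ has a transversal. This holds for $t=1$.

Suppose that the invariant holds at the start of round $t$. Removing the representative of $X_t$ from such a transversal leaves a transversal of $L_t$. Hence, $A_t$ is defined, and it contains the removed candidate, so $X_t\cap A_t\neq\emptyset$. Moreover,
\[
C\setminus C_t=F(X_1,\dots,X_{t-1})\subseteq\{w_1,\dots,w_{t-1}\}\subseteq F(L_t),
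\]
so $A_t\subseteq C_t$. Every voter $i$ with $\pi_t(i)>0$ supported $X_t$ in round $t$ of Phase~1. She therefore prefers all candidates in $X_t\cap A_t$ to all candidates in $A_t\setminus X_t$.

This has two consequences. First, $\tp_t(i)\in X_t$ whenever $\pi_t(i)>0$, so the total score outside of $X_t$ is at most $\sum_j\lambda(j)=1$. Second, only candidates in $A_t$ have positive score, so a voter with $\pi_t(i)>0$ does not veto a candidate in $X_t$ as long as some score outside of $X_t$ is positive. The amounts in the first part of the schedule sum to $1$. After this part, all scores outside of $X_t$ are thus zero, while a total score of $k>0$ remains. We conclude that $w_t\in X_t\cap A_t$. Since $w_t\notin F(L_t)$, some transversal of $L_t$ avoids $w_t$, and the invariant holds after round $t$. For $t=k$, this proves the claim.
\medskip

\textbf{Claim (2).} Consider round $t$. Let $P_t(c)$ be the initial score of candidate $c$ and let $f_t$ record the vetoes. We set $g_{w_t}(i,j)=0$ if $p_t(j)=0$, and otherwise
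\[
g_{w_t}(i,j)=\frac{f_t(i,\tp_t(j))}{k+1}\cdot\frac{p_t(j)}{P_t(\tp_t(j))}.
\]
Since $P_t(c)$ is the sum of $p_t(j)$ over the voters $j$ with $\tp_t(j)=c$, we get $\sum_j g_{w_t}(i,j)=\frac{1}{k+1}\sum_c f_t(i,c)=\frac1n$. This is (C1). Next, $\sum_i f_t(i,c)=P_t(c)$ implies that $\sum_i g_{w_t}(i,j)=\frac{p_t(j)}{k+1}$. Together with \eqref{eq:budget}, this yields
\[
\sum_{t=1}^k\sum_{i\in N}g_{w_t}(i,j)=\frac{k}{k+1}\Bigl(\lambda(j)+\sum_{t=1}^k\pi_t(j)\Bigr)=\frac kn,
\]
which is (C2).

Finally, let $y\in C\setminus W$. By Claim (1), $W\setminus\{w_t\}$ is a transversal of $L_t$, so $y\in A_t$. Hence, $\tp_t(j)\succeq_j y$ for all $j$. If $g_{w_t}(i,j)>0$, then $w_t\succeq_i\tp_t(j)$ by \eqref{eq:veto}. Thus, $w_t\leadsto_{ij}y$, which is (C3).
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
Coalition Veto runs in polynomial time, satisfies PSC, and has distortion at most $3$. More precisely, its committee $W$ satisfies $\cost(W)\leq\cost(O)+2k\,c^*$ for every consistent pseudometric and every size-$k$ committee $O$.
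\end{theorem}

\begin{proof}
Both phases consist of polynomially many matching computations, veto steps, and arithmetic operations on multiples of $\frac1n$. PSC follows from Propositions~\ref{prop:transversal} and~\ref{prop:phase2}.

For the cost bound, let $O\neq W$ and $J=W\setminus O$. By Proposition~\ref{prop:phase2} and Claim (1) of Lemma~\ref{lem:cost}, every $y\in O\setminus W$ satisfies $\cost(J)\leq|J|\cost(y)+2k\,c^*$. Since $|O\setminus W|=|J|$, averaging over $y$ gives
\[
\cost(W\setminus O)\leq\cost(O\setminus W)+2k\,c^*.
\]
Adding $\cost(W\cap O)$ to both sides shows that $\cost(W)\leq\cost(O)+2k\,c^*\leq3\cost(O)$.
\end{proof}

\begin{remark}
For $k=1$, every voter contributes $\frac2n$ to the score of her favorite candidate. In this case, Coalition Veto is Plurality Veto, except that a voter may cast her veto in two parts.
\end{remark}

\begin{remark}
The same committee also approximates the egalitarian cost within a factor of $3$. Let $O\neq W$ be a size-$k$ committee, $M=\max_j\sum_{y\in O}d(j,y)$, and $s=|W\setminus O|$. Fix a voter $i$. For each $w\in W\setminus O$, there is a voter $j$ with $g_w(i,j)>0$. By \eqref{eq:chain}, we have $d(i,w)\leq d(i,y)+2d(j,y)$ for all $y\in O\setminus W$. Averaging over $y$ gives $d(i,w)\leq\frac1s\bigl(\sum_{y\in O\setminus W}d(i,y)+2M\bigr)$. Summing over $w$ and adding the distances to $W\cap O$, we obtain $\sum_{w\in W}d(i,w)\leq3M$.
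\end{remark}

\subsection{The Dual Rule}\label{sec:dual}

A distortion bound for a rule does not by itself say anything about its dual, because the bound for $\rev(R)$ refers to different pseudometrics. Certificates, however, only refer to rankings, so they can be transferred.

\begin{theorem}\label{thm:dual}
The dual of Coalition Veto runs in polynomial time, satisfies dual PSC, and has distortion at most $1+\frac{2(m-k)}{k}$.
\end{theorem}

\begin{proof}
Let $W$ be the committee of the dual rule, so that $C\setminus W$ is the committee of Coalition Veto for $\rev(R)$ and size $m-k$. The running time and dual PSC follow from Theorem~\ref{thm:main}.

Let $O\neq W$ be a size-$k$ committee and let $J=O\setminus W$. By Proposition~\ref{prop:phase2}, the set $J\subseteq C\setminus W$ has a certificate of load $m-k$ in $\rev(R)$ against every $y\in W\setminus O$. Claim (2) of Lemma~\ref{lem:cost} gives $|J|\cost(y)\leq\cost(J)+2(m-k)\,c^*$. Averaging over $y$ and adding $\cost(W\cap O)$, we obtain
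\[
\cost(W)\leq\cost(O)+2(m-k)\,c^*\leq\Bigl(1+\frac{2(m-k)}{k}\Bigr)\cost(O).\qedhere
\]
\end{proof}

In particular, the dual rule has distortion below $3$ whenever more than half of the candidates are elected.

\subsection{Matching Lower Bounds}\label{sec:lower}

We next show that neither bound can be improved. The following theorem fixes the pseudometric first and then applies to every admissible committee. It therefore also covers rules that know the distances and rules that randomize over admissible committees.

\begin{theorem}\label{thm:lower}
Let $1\leq k<m$ and $\varepsilon>0$. For each of the following claims, there are a profile, a consistent placement of the voters and candidates on the line, and a size-$k$ committee $O$ for which the claim holds.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item Every size-$k$ committee $W$ satisfying PSC has $\cost(W)>(3-\varepsilon)\cost(O)$.
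\item Every size-$k$ committee $W$ satisfying dual PSC has $\cost(W)>\bigl(1+\frac{2(m-k)}{k}-\varepsilon\bigr)\cost(O)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $h=k$ for Claim (1) and $h=m-k$ for Claim (2). Let $r$ be a large integer and $n=(h+1)r-1$. We place a set $O$ of $k$ candidates at $0$ and all other candidates at $2$. A group of $r$ voters is located at $1$. These voters share a ranking that puts $C\setminus O$ above $O$. The other $hr-1$ voters are located at $0$ and rank $O$ above $C\setminus O$.

Since $r>\frac{n}{h+1}$, PSC requires in Claim (1) that the favorite candidate of the first group is elected. Likewise, dual PSC requires in Claim (2) that the least preferred candidate of this group is not elected. In both cases, $W$ contains a candidate at $2$. The total distance of the voters is $r$ to a candidate at $0$ and $r+2(hr-1)$ to a candidate at $2$. Hence,
\[
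\frac{\cost(W)}{\cost(O)}\geq\frac{kr+2(hr-1)}{kr}=1+\frac{2h}{k}-\frac{2}{kr},
\]
which proves both claims for sufficiently large $r$.
\end{proof}

\begin{remark}
PSC is sometimes defined with the Hare quota, which only gives guarantees to groups of at least $\ell\frac nk$ voters. Theorem~\ref{thm:main} also applies to this weaker axiom. The construction above with $n=kr$ gives a lower bound of $3-\frac2k$ for it, so $3$ is still the best bound that holds for all committee sizes.
\end{remark}

\section{Nested Proportional Committees}

If the number of seats is not known in advance, one may want nested committees $W_1\subseteq\dots\subseteq W_K$ for some maximum size $K<m$. We start with the size-$K$ committee of Coalition Veto and remove one candidate at a time. This deletion scheme and the fact that it preserves PSC go back to \citet{ALP25} and \citet{AGL26}. Our addition is that every deletion also produces a certificate.

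\paragraph{Deletion Step.} Given a committee $W_{t+1}$ of size $t+1\geq2$, run the veto process on $\rev(R)$. Each member of $W_{t+1}$ has score $1$, all other candidates have score $0$, and each voter has the amount $\frac{t+1}{n}$. Let $e$ be the winner of this process and set $W_t=W_{t+1}\setminus\{e\}$.

\begin{lemma}\label{lem:deletion}
The following claims hold for the deletion step.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item If $W_{t+1}$ satisfies PSC, then so does $W_t$.
\item $W_t$ has a certificate of load $t$ against $e$ in $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Applying \eqref{eq:veto} to $\rev(R)$ shows that $f(i,c)>0$ implies $c\succeq_i e$ in $R$.
\medskip

\textbf{Claim (1).} Let $X\not\subseteq W_t$. If $e\notin X$, then $X\not\subseteq W_{t+1}$, so
\[
|N_X|\tfrac{t+1}{n}\leq|N_X|\tfrac{t+2}{n}\leq1+|W_{t+1}\cap X|=1+|W_t\cap X|.
\]
If $e\in X$, the voters in $N_X$ only decrease the scores of candidates in $W_{t+1}\cap X$. Hence, $|N_X|\frac{t+1}{n}\leq|W_{t+1}\cap X|=1+|W_t\cap X|$. In both cases, \eqref{eq:psc} holds.
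\medskip

\textbf{Claim (2).} For $w\in W_t$, we define
\[
g_w(i,j)=\frac{1}{t+1}\Bigl(f(i,w)\,f(j,e)+\bigl(\tfrac{t+1}{n}-f(i,w)\bigr)\,f(j,w)\Bigr)\geq0.
\]
Condition (C1) holds because $\sum_j f(j,e)=\sum_j f(j,w)=1$. Moreover, $\sum_i g_w(i,j)=\frac{f(j,e)+t f(j,w)}{t+1}$. Summing over the $t$ candidates $w\in W_t$ gives $\frac{t}{t+1}\sum_{c\in W_{t+1}}f(j,c)=\frac tn$, which is (C2). Finally, if $g_w(i,j)>0$, then $f(i,w)>0$ or $f(j,w)>0$. In the first case, $w\succeq_i e\succeq_j e$, and in the second case, $w\succeq_i w\succeq_j e$. This proves (C3).
\end{proof}

\begin{theorem}\label{thm:nested}
For every profile and every $1\leq K<m$, one can compute committees $W_1\subseteq\dots\subseteq W_K$ in polynomial time such that each $W_k$ has size $k$, satisfies PSC, and has distortion at most
\[
1+\min\Bigl\{\frac{2K}{k},\;4\Bigl\lceil\log_2\frac{K+1}{k}\Bigr\rceil\Bigr\}.
\]
\end{theorem}

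\begin{proof}
Let $W_K$ be the committee of Coalition Veto and obtain $W_{K-1},\dots,W_1$ by deletion steps. All of these committees satisfy PSC by Theorem~\ref{thm:main} and Lemma~\ref{lem:deletion}. For convenience, we write $W_{K+1}=C$. By Proposition~\ref{prop:phase2} and Lemma~\ref{lem:deletion}, each $W_u$ with $u\leq K$ has a certificate of load $u$ against every candidate in $W_{u+1}\setminus W_u$. Consequently, for $t\leq h\leq K$, every subset of $W_t$ has a certificate of load $h$ against every candidate in $W_{h+1}\setminus W_t$.

Fix $k$ and a consistent pseudometric, and let $\opt(V)$ be the minimum cost of a size-$k$ subset of $V$. We claim that
\begin{equation}\label{eq:step}
\opt(W_t)\leq\opt(W_{h+1})+\frac{2h}{t}\cdot k\,c^*\qquad\text{for all }k\leq t\leq h\leq K.
\end{equation}
Let $O\subseteq W_{h+1}$ attain $\opt(W_{h+1})$ and let $s=|O\setminus W_t|$. If $s=0$, there is nothing to show. Otherwise, let $J=W_t\setminus O$, which has size $t-k+s\geq s$. Averaging Claim (1) of Lemma~\ref{lem:cost} over $y\in O\setminus W_t$ gives
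\[
\frac{\cost(J)}{|J|}\leq\frac{\cost(O\setminus W_t)}{s}+\frac{2h\,c^*}{|J|}.
\]
We now replace the $s$ candidates in $O\setminus W_t$ with the $s$ cheapest candidates in $J$. This yields a size-$k$ subset of $W_t$ whose cost exceeds that of $O$ by at most $2h\,c^*\cdot\frac{s}{t-k+s}$. Since $s\leq k\leq t$, we have $\frac{s}{t-k+s}\leq\frac kt$, which proves \eqref{eq:step}.

Note that $\opt(W_k)=\cost(W_k)$ and $k\,c^*\leq\opt(C)$. Thus, \eqref{eq:step} with $t=k$ and $h=K$ gives the bound $1+\frac{2K}{k}$. For the second bound, let $t_0=k$ and $t_{a+1}=\min(2t_a,K+1)$. This sequence reaches $K+1$ after $\lceil\log_2\frac{K+1}{k}\rceil$ steps. For each of these steps, \eqref{eq:step} with $t=t_a$ and $h=t_{a+1}-1$ shows that $\opt(W_{t_a})\leq\opt(W_{t_{a+1}})+4k\,c^*$. Adding these inequalities completes the proof.
\end{proof}

In particular, if the number of seats is known up to a factor of two, nested proportional committees with distortion at most $5$ exist. For $K=m-1$, we obtain a committee monotone PSC rule with distortion at most $1+4\lceil\log_2\frac mk\rceil$.

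\section{Conclusion}

We have determined the optimal metric distortion of proportional committee elections with ranked ballots. Under PSC, it is $3$ for every committee size, which is the value that deterministic rules already incur for a single winner without any fairness constraint. Under dual PSC, it is $1+2(m-k)/k$. Both bounds are attained in polynomial time, by one rule and its dual. Moreover, in the worst case, knowing the distances is of no help under either axiom.

Our results do not settle the corresponding questions for stronger requirements. We do not know whether distortion $3$ is compatible with the Strong-PSC axiom of \citet{AGL26}. If there were always a Strong-PSC committee with a certificate of load $k$ against each loser, Lemma~\ref{lem:cost} would answer this question and also give the optimal distortion under the PMVC. It is likewise open whether a fully committee monotone PSC rule can have constant distortion, as Theorem~\ref{thm:nested} only gives a logarithmic bound.

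\begin{thebibliography}{99}

\bibitem[Anshelevich et~al.(2018)]{ABEPS18}
E.~Anshelevich, O.~Bhardwaj, E.~Elkind, J.~Postl, and P.~Skowron.
Approximating optimal social choice under metric preferences.
\emph{Artificial Intelligence}, 264:27--51, 2018.

\bibitem[Aziz and Lee(2020)]{AzLe20}
H.~Aziz and B.~E. Lee.
The expanding approvals rule: improving proportional representation and monotonicity.
\emph{Social Choice and Welfare}, 54:1--45, 2020.

\bibitem[Aziz and Lee(2022)]{AzLe22}
H.~Aziz and B.~E. Lee.
A characterization of proportionally representative committees.
\emph{Games and Economic Behavior}, 133:248--255, 2022.

\bibitem[Aziz et~al.(2025)]{ALP25}
H.~Aziz, P.~Lederer, D.~Peters, J.~Peters, and A.~Ritossa.
Committee monotonicity and proportional representation for ranked preferences.
In \emph{Proceedings of EC}, 2025. arXiv:2406.19689.

\bibitem[Aziz et~al.(2026)]{AGL26}
H.~Aziz, Y.~Guo, and P.~Lederer.
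Veto proportionality in multiwinner voting with ranked preferences.
arXiv:2611.19353, 2026.

\bibitem[Caragiannis et~al.(2022)]{CSV22}
I.~Caragiannis, N.~Shah, and A.~A. Voudouris.
The metric distortion of multiwinner voting.
\emph{Artificial Intelligence}, 313:103802, 2022.

\bibitem[Charikar et~al.(2024)]{CRWW24}
M.~Charikar, P.~Ramakrishnan, K.~Wang, and H.~Wu.
Breaking the metric voting distortion barrier.
In \emph{Proceedings of SODA}, 2024.

\bibitem[Chen et~al.(2019)]{CFLM19}
X.~Chen, B.~Fain, L.~Lyu, and K.~Munagala.
Proportionally fair clustering.
In \emph{Proceedings of ICML}, 2019.

\bibitem[Dummett(1984)]{Dumm84}
M.~Dummett.
\emph{Voting Procedures}.
Oxford University Press, 1984.

\bibitem[Gkatzelis et~al.(2020)]{GHS20}
V.~Gkatzelis, D.~Halpern, and N.~Shah.
Resolving the optimal metric distortion conjecture.
In \emph{Proceedings of FOCS}, 2020.

\bibitem[Goel et~al.(2018)]{GHK18}
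A.~Goel, R.~Hulett, and A.~K. Krishnaswamy.
Relating metric distortion and fairness of social choice rules.
In \emph{Proceedings of NetEcon}, 2018.

\bibitem[Kalayci et~al.(2024)]{KKK24}
Y.~H. Kalayci, D.~Kempe, and V.~Kher.
Proportional representation in metric spaces and low-distortion committee selection.
In \emph{Proceedings of AAAI}, 2024.

\bibitem[Kellerhals and Peters(2024)]{KePe24}
L.~Kellerhals and J.~Peters.
Proportional fairness in clustering: a social choice perspective.
In \emph{Proceedings of NeurIPS}, 2024. arXiv:2310.18162.

\bibitem[Kempe(2020)]{Kemp20}
D.~Kempe.
An analysis framework for metric voting based on LP duality.
In \emph{Proceedings of AAAI}, 2020.

\bibitem[Kizilkaya and Kempe(2022)]{KiKe22}
F.~E. Kizilkaya and D.~Kempe.
Plurality Veto: a simple voting rule achieving optimal metric distortion.
In \emph{Proceedings of IJCAI}, 2022.

\bibitem[Kizilkaya and Kempe(2023)]{KiKe23}
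F.~E. Kizilkaya and D.~Kempe.
Generalized veto core and a practical voting rule with optimal metric distortion.
In \emph{Proceedings of EC}, 2023.

\bibitem[Kwacz et~al.(2026)]{KPS26}
G.~Kwacz, G.~Papasotiropoulos, and P.~Skowron.
Proportionality in elections under feasibility constraints and ranked ballots: the Solid Coalition Refinement rule.
arXiv:2611.10229, 2026.

\bibitem[Micha and Kizilkaya(2026)]{MiKi26}
E.~Micha and F.~E. Kizilkaya.
Proportional representation for almost-solid coalitions and the proportional veto core for rankings.
arXiv:2611.25677, 2026.

\bibitem[Moulin(1981)]{Mou81}
H.~Moulin.
The proportional veto principle.
\emph{Review of Economic Studies}, 48(3):407--416, 1981.

\bibitem[Munagala and Wang(2019)]{MuWa19}
K.~Munagala and K.~Wang.
Improved metric distortion for deterministic social choice rules.
In \emph{Proceedings of EC}, 2019.

\bibitem[Peters(2023)]{Pete23}
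J.~Peters.
A note on rules achieving optimal metric distortion.
arXiv preprint, 2023.

\bibitem[Skowron and Elkind(2017)]{SkEl17}
P.~Skowron and E.~Elkind.
Social choice under metric preferences: scoring rules and STV.
In \emph{Proceedings of AAAI}, 2017.

\bibitem[Woodall(1994)]{Wood94}
D.~R. Woodall.
Properties of preferential election rules.
\emph{Voting Matters}, 3:8--15, 1994.

\end{thebibliography}

\end{document}
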